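\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newcommand{\step}[1]{\par\medskip{\it #1}\par\medskip\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\md}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title[The fractional Calder\'on problem on the lattice]
{The fractional Calder\'on problem on the lattice with finite measurement windows}
\author{Claude}
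\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global uniqueness for the fractional Calder\'on problem on $\Z^d$, $d\geq2$, with sources and receivers in finite windows. Let $H$ be a nearest neighbor Schr\"odinger operator which agrees with the discrete Laplacian outside a cube $Q$, and consider $(H^s+q)u=0$ in a set $\Omega\subset Q$. We show that one finite block of the exterior Dirichlet-to-Neumann matrix determines the order $s\in(0,1)$, all edge conductances, the potential in $H$, the set $\Omega$ and the potential $q$. The two windows are balls which may be placed anywhere outside $Q$. Their radius depends only on $Q$, and no a priori bounds on the coefficients are needed. The unique continuation principle behind the continuum theory is false on every finite subset of the lattice. We replace it by an algebraic construction of finitely supported exterior sources which generate all local solutions at all frequencies at once, together with a uniform bound for the oscillation of the resolvent. For the unperturbed fractional discrete Laplacian we obtain an explicit radius. In that case a single measurement determines a nonnegative potential, and the radius is optimal up to a dimensional factor.
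\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: introduction}

The subject of this paper is the discrete version of the fractional Calder\'on problem. A solution of a nonlocal equation is prescribed on one window outside an unknown medium, and its response is recorded on a second window. In $\R^d$ these windows can be arbitrary open sets, since $u$ and $(-\Delta)^su$ cannot both vanish on an open set unless $u=0$. On the lattice $\Z^d$ this principle fails for every finite window \cite{FBRR22}. We show that finite windows nevertheless determine the medium, including its leading coefficient, wherever the windows are placed.

Let $L$ be the nonnegative discrete Laplacian, and let $Q$ be a cube containing the medium. The fractional power $L^s$ is an average of the resolvents $(L+t)^{-1}$ over $t>0$, and the difficulty is to undo this average using finitely many numbers. Our main tool is a family of sources $\phi$, supported in the window, such that
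\begin{equation}\label{intro identity}
(L+t)^{-1}\phi=g(t)\rho(t)h_t\quad\text{in }Q,\quad\text{for all }t>0.
\end{equation}
Here $h_t$ runs through a spanning family of solutions of $(L+t)h_t=0$, the function $g$ is an arbitrary polynomial of bounded degree, and $\rho$ is positive. The position of the window enters the right-hand side only through $\rho$.

The continuum problem was introduced by Ghosh, Salo and Uhlmann \cite{GSU20}, who recovered a potential from arbitrary exterior windows. One measurement is enough for this purpose \cite{GRSU20}. Leading coefficients have been treated by reduction to a local problem \cite{GU21,CGRU23} and by recovering the heat kernel \cite{FGKU21,FGKRSU25}. On closed manifolds, the metric and an additive potential were recently determined together, without geometric assumptions \cite{FKU26}. All these arguments use unique continuation, or apply the local operator arbitrarily many times inside the window. Neither step is available on a finite subset of $\Z^d$.

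\subsection{Mathematical model and main results}

Let $d\geq2$ and $N\geq1$ be integers, and put $Q:=\{-N,\ldots,N\}^d$. We write $|x|:=|x_1|+\cdots+|x_d|$. A ball of integer radius $r\geq0$ is a set $B(x,r):=\{y\in\Z^d:|y-x|\leq r\}$. For $A\subset\Z^d$, let $\ell^2(A)$ be the space of real square summable functions on $\Z^d$ which vanish outside $A$, and let $\one_A$ be the orthogonal projection onto it. We consider the operators
\begin{equation}\label{operator H}
Hu(x):=\sum_{|y-x|=1}\gamma_{xy}\big(u(x)-u(y)\big)+p(x)u(x),
\end{equation}
where $\gamma_{xy}=\gamma_{yx}>0$, $\gamma_{xy}=1$ unless $x,y\in Q$, and $0\leq p\in\ell^2(Q)$. The choice $\gamma=1$, $p=0$ gives $L$. Each $H$ is bounded, self-adjoint and nonnegative, so $H^s$ is defined by the spectral theorem.

Given $s\in(0,1)$, $\Omega\subset Q$ and $q:\Omega\to\R$, the exterior value problem is
\begin{equation}\label{equ nonlocal}
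\begin{cases}
(H^s+q)u=0&\text{ in }\Omega,\\
u=f&\text{ in }\Z^d\setminus\Omega.
\end{cases}
\end{equation}
We call $\md=(s,\gamma,p,\Omega,q)$ an \emph{admissible medium} if $f=0$ implies $u=0$ in \eqref{equ nonlocal}. This always holds when $q\geq0$. For finite sets $W_1,W_2$ disjoint from $\Omega$, the partial exterior Dirichlet-to-Neumann (DN) map is the finite matrix
\begin{equation}\label{DN map}
\Lambda_\md:\ell^2(W_1)\to\ell^2(W_2),\quad f\mapsto\one_{W_2}H^su_f,
\end{equation}
where $u_f$ solves \eqref{equ nonlocal}.

\begin{enumerate}[label=(IP\arabic*)]
\item\label{IP1} \textbf{Nonlocal inverse problem.} Is $\md$ uniquely determined by $\Lambda_\md$?
\end{enumerate}

As data for the local operator $H$ we use its exterior Green function
\[
\mathcal G_H(t,a,b):=\ip{\delta_a}{(H+t)^{-1}\delta_b},\quad t>0,\quad a,b\in\Z^d\setminus Q.
\]

\begin{enumerate}[label=(IP\arabic*),start=2]
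\item\label{IP2} \textbf{Local inverse problem.} Is $H$ uniquely determined by $\mathcal G_H$?
\end{enumerate}

Problem \ref{IP2} involves all frequencies and all exterior points, and it has an elementary positive answer (Lemma \ref{Lemma: local}). Our main theorem answers \ref{IP1}.

\begin{theorem}\label{Thm: main}
For every $d\geq2$ and $N\geq1$ there is an integer $r_0=r_0(d,N)$ with the following property. Let $W_1,W_2\subset\Z^d\setminus Q$ be any balls of radius $r\geq r_0$, and let $\md_j=(s_j,\gamma_j,p_j,\Omega_j,q_j)$, $j=1,2$, be admissible media. If $\Lambda_{\md_1}=\Lambda_{\md_2}$, then
\[
s_1=s_2,\quad\gamma_1=\gamma_2,\quad p_1=p_2,\quad\Omega_1=\Omega_2,\quad q_1=q_2.
\]
\end{theorem}

\begin{remark}
The windows may coincide or be disjoint, and they may be arbitrarily far from $Q$ and from each other. The same $r_0$ works for all positions, all orders and all sizes of the coefficients. The conductances may depend on the direction of the edge, and there is no gauge freedom. The proof is unchanged if $q$ is an arbitrary matrix on $\Omega$ for which \eqref{equ nonlocal} is uniquely solvable.
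\end{remark}

The passage from \ref{IP1} to \ref{IP2} is contained in the next statement. Its second part tolerates an unknown error of bounded rank, which is how we separate $H$ from $\Omega$ and $q$.

\begin{proposition}\label{Prop: transfer}
There is an integer $r_1=r_1(d,N)$ such that the following holds for all $s\in(0,1)$, all operators $H,H_1,H_2$ of the form \eqref{operator H}, and all balls $W,W_1,W_2\subset\Z^d\setminus Q$ of radius $r\geq r_1$.
\begin{enumerate}[(a)]
\item If $f\in\ell^2(Q)$ and $H^sf=0$ in $W$, then $f=0$.
\item If $\rank\big(\one_{W_2}(H_1^s-H_2^s)\one_{W_1}\big)\leq r-r_1$, then $\mathcal G_{H_1}=\mathcal G_{H_2}$.
\end{enumerate}
\end{proposition}

The case $H=L$ with known $s$ is the direct lattice analogue of \cite{GSU20,GRSU20}. Here the radius is explicit, and it can be bounded in terms of the number of unknown sites alone. We use \eqref{equ nonlocal} and \eqref{DN map} for an arbitrary finite set $\Omega$.

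\begin{theorem}\label{Thm: explicit}
Let $s\in(0,1)$ and let $U\subset\Z^d$ be finite and nonempty. Assume either that $r\geq\#U-1$, or that $U\subset Q$ and $r\geq2dN$. Let $W_1,W_2$ be balls of radius $r$ disjoint from $U$. For $j=1,2$, let $\md_j=(s,1,0,\Omega_j,q_j)$ be admissible with $\Omega_j\subset U$.
\begin{enumerate}[(a)]
\item If $u\in\ell^2(U)$ and $L^su=0$ in $W_2$, then $u=0$.
\item If $\Lambda_{\md_1}=\Lambda_{\md_2}$, then $\Omega_1=\Omega_2$ and $q_1=q_2$.
\item If $q_1,q_2\geq0$, the same conclusion follows from $\Lambda_{\md_1}f=\Lambda_{\md_2}f$ for a single nonzero $f\geq0$ in $\ell^2(W_1)$, for instance a point source.
\end{enumerate}
\end{theorem}

\begin{remark}[Size of the windows]
Take $\Omega=Q$ and let $q$ vary in $(0,\infty)^Q$. By invariance of domain, uniqueness requires at least $(2N+1)^d$ real data. Since a ball of radius $r$ has at most $(2r+1)^d$ points, Theorem \ref{Thm: explicit}(c) fails for $r<N$. Thus the radius $2dN$ is optimal there up to the factor $2d$. The same count gives $(2r_0+1)^2\geq2N+1$ in Theorem \ref{Thm: main}, so $r_0$ must depend on $N$. We do not obtain an explicit upper bound for $r_0$, and we do not study stability.
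\end{remark}

\subsection{Relation to previous works}

Fern\'andez-Bertolin, Roncal and R\"uland \cite{FBRR22} proved that unique continuation for $L^s$ fails from every finite set, and holds from half-spaces and from complements of balls; see also \cite{BS26}. For the linear problem of recovering a finitely supported $u$ from $L^{1/2}u$ on a window, they obtained a stability estimate with an error term which is exponentially small for fine meshes. They named the nonlinear discrete fractional Calder\'on problem as a further goal. When $H=L$, their half-space theorem implies that some finite set of receivers determines $u$, with no control of its size. Theorem \ref{Thm: explicit}(a) gives exact uniqueness for every $s$ from any window comparable to the support, a condition which does not depend on the mesh size.

The closest result on the nonlinear problem is due to Li \cite{Li26}. He recovers a nonnegative potential from one measurement on the product of a finite Cayley graph and an even cycle. There the weights and the order are known, and the response is observed on half of the graph. Our deduction of Theorem \ref{Thm: explicit}(c) from part (a) follows his scheme and that of \cite{GRSU20}. Covi and Lassas \cite{CL24} consider a different nonlocal model on finite graphs, under rank assumptions. We are not aware of an earlier result which recovers the conductances of a fractional power on $\Z^d$.

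The strategy of converting exterior nonlocal data into data for the local operator comes from \cite{GU21,CGRU23}. Generating moments by powers of the local operator is a technique of \cite{FGKU21}, where infinitely many moments are available. For local lattice problems we refer to \cite{CM90,IM12,BILL21,DJ25}; Lemma \ref{Lemma: local} is a simple case of the layer by layer arguments used in that theory. Division by the symbol on an irreducible Fermi variety is familiar from the study of embedded eigenvalues \cite{KV06}. Lemma \ref{Lemma: separation} is a version, for a family of such varieties, of the classical fact that the regular functions on a smooth irreducible affine variety form a simple module over its differential operators. The Wronskian argument in Section \ref{sec: oscillation} goes back to P\'olya \cite{Pol22}.

\subsection{Outline of the argument}

The resolvent identity gives
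\[
H_1^s-H_2^s=c_s\int_0^\infty t^s(L+t)^{-1}\big(T_1(t)-T_2(t)\big)(L+t)^{-1}\,dt,
\]
where the $T_j(t)$ are matrices indexed by $Q$. We test this formula with two sources as in \eqref{intro identity}, one in each window. The result is a bilinear form on polynomials,
\begin{equation}\label{intro form}
(g,\tilde g)\mapsto c_s\int_0^\infty g(t)\tilde g(t)\,\tau(t)\,t^s\rho(t)\tilde\rho(t)\,dt,
\end{equation}
in which $\tau(t)$ is a matrix element of $T_1(t)-T_2(t)$ between two local solutions.

The function $\tau$ does not depend on the windows. We show that, unless it vanishes identically, its number of zeros is bounded in terms of $d$ and $N$ only. Its sign can then be corrected by a polynomial of bounded degree, so that \eqref{intro form} has large rank. On the other hand, $\Omega$ and $q$ change the DN map by a matrix of rank at most $\#Q$. For large windows, equality of the DN maps therefore forces $\tau=0$, and this leads to \ref{IP2}. The order is found beforehand, by means of a source whose field vanishes in $Q$ at every frequency.

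\para{Organization of the article}
Section \ref{sec: preliminaries} collects resolvent formulas and describes the local solutions. Section \ref{sec: rotations} constructs difference operators which commute with $L$, and Section \ref{sec: oscillation} bounds the number of zeros. The sources in \eqref{intro identity} are built in Section \ref{sec: density}. Section \ref{sec: local} solves the local problem, and Section \ref{sec: proofs} completes the proofs.

\section{Preliminaries}\label{sec: preliminaries}

We write $\ip uv:=\sum_xu(x)v(x)$ whenever the sum converges absolutely. The space of real polynomials in one variable of degree at most $k$ is denoted by $\mathcal P_k$.

\subsection{Nonlocal lattice operators}

For $t>0$, let $R(t):=(L+t)^{-1}$, $R_H(t):=(H+t)^{-1}$ and $G_t:=R(t)\delta_0$. The operator $2d-L$ is the adjacency operator of $\Z^d$. Hence the series $R(t)=\sum_{k\geq0}(2d+t)^{-k-1}(2d-L)^k$ shows that $G_t$ is strictly positive and decays exponentially. If $F\in\mathcal P_k$, then $F(\mu)-F(-t)=(\mu+t)F_t(\mu)$ with $F_t\in\mathcal P_k$, and $F_t(L)\delta_0$ is supported in $B(0,k)$. Thus
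\begin{equation}\label{polynomial rule}
\big(R(t)F(L)\delta_0\big)(x)=F(-t)G_t(x),\quad F\in\mathcal P_k,\quad|x|>k.
\end{equation}

With $c_s:=\sin(\pi s)/\pi>0$, the spectral theorem gives
\begin{equation}\label{Balakrishnan}
H^s=c_s\int_0^\infty t^{s-1}\big(I-tR_H(t)\big)\,dt.
\end{equation}
The integral converges absolutely in operator norm, since $\|I-tR_H(t)\|\leq\min\{1,\|H\|/t\}$. In particular,
\begin{equation}\label{off diagonal}
\ip\phi{H^sf}=-c_s\int_0^\infty t^s\ip\phi{R_H(t)f}\,dt\quad\text{if }\supp\phi\cap\supp f=\emptyset.
\end{equation}
All integrals in $t$ below are instances of these two formulas, so they converge absolutely.

Put $V:=H-L$, so that $V=\one_QV\one_Q$. The operator $I+VR(t)=(H+t)R(t)$ is invertible and maps the finite-dimensional space $\ell^2(Q)$ into itself. Its restriction to $\ell^2(Q)$ is therefore invertible. This restriction is the matrix $I+V\mathbf G(t)$, where $\mathbf G(t):=(G_t(a-b))_{a,b\in Q}$. Define
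\[
S(t):=(I+V\mathbf G(t))^{-1},\quad T(t):=S(t)V.
\]
Since $R(t)-R_H(t)=R_H(t)VR(t)$, we obtain
\begin{equation}\label{resolvent identities}
R_H(t)f=R(t)S(t)f\ \text{ for }f\in\ell^2(Q),\qquad R_H(t)=R(t)-R(t)T(t)R(t).
\end{equation}
Note that $T(t)=\one_QT(t)\one_Q$ can be applied to any function on $\Z^d$. The matrices associated with $H_j$ are written $V_j$ and $T_j(t)$.

\subsection{Well-posedness for the nonlocal equation}

A medium is admissible exactly when
\[
K:=\one_\Omega H^s\one_\Omega+q
\]
is invertible on $\ell^2(\Omega)$. If $\ip u{H^su}=0$, then $Hu=0$, so $u$ is constant and hence zero. Thus $K$ is positive definite when $q\geq0$. Let $M:=K^{-1}\one_\Omega$, an operator with range $\ell^2(\Omega)$. The solution of \eqref{equ nonlocal} and the DN map are
\begin{equation}\label{Schur}
u_f=f-MH^sf,\qquad\Lambda_\md=\one_{W_2}\big(H^s-H^sMH^s\big)\one_{W_1}.
\end{equation}

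\subsection{Solutions of the free equation}

Let $\Sigma:=\{0,1\}\times\Z^{d-1}$. For $y\in\Sigma$ and $t>0$, let $h_{y,t}$ be the solution of
\[
(L+t)h_{y,t}=0\ \text{ in }\Z^d,\qquad h_{y,t}=\delta_y\ \text{ on }\Sigma.
\]
It exists and is unique, because the equation determines each layer $\{x_1=j\}$ from the two preceding layers, and also from the two following ones. No growth condition is imposed.

\begin{lemma}\label{Lemma: division}
\begin{enumerate}[(a)]
\item Every finitely supported $f:\Z^d\to\R$ is a finite sum
\[
f=\sum_{y\in\Sigma}P_y(L)\delta_y,
\]
where the $P_y$ are real polynomials and $P_y(-t)=\ip{h_{y,t}}f$. In particular, for fixed $a$, the value $h_{y,t}(a)$ is a polynomial in $t$, and this polynomial is zero for all but finitely many $y$.
\item Let $t>0$ and $f\in\ell^2(Q)$. If $\ip{h_{y,t}}f=0$ for all $y\in\Sigma$, then $R(t)f\in\ell^2(Q)$.
\item If $t>0$ and $b\notin Q$, then $\one_QR(t)\delta_b$ is a linear combination of the functions $\one_Qh_{y,t}$, $y\in\Sigma$.
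\end{enumerate}
\end{lemma}

\begin{proof}
The representation in (a) follows by induction on the distance to $\Sigma$ from
\[
\delta_{x\pm e_1}=(2d-L)\delta_x-\delta_{x\mp e_1}-\sum_{j=2}^d(\delta_{x+e_j}+\delta_{x-e_j}).
\]
Pairing it with $h_{y,t}$ and using $Lh_{y,t}=-th_{y,t}$ gives the formula for $P_y(-t)$.

In (b), every $P_y$ vanishes at $-t$. Hence $f=(L+t)v$ with $v$ finitely supported, and $v=R(t)f$. If $x$ maximizes $\pm x_j$ on $\supp v$, then $f(x\pm e_j)=-v(x)\neq0$, so $\pm x_j<N$. This proves $\supp v\subset Q$.

Finally, if $f\in\ell^2(Q)$ is orthogonal to all $\one_Qh_{y,t}$, then $\ip{R(t)\delta_b}f=(R(t)f)(b)=0$ by (b). This proves (c).
\end{proof}

\section{Lattice rotations and auxiliary operators}\label{sec: rotations}

In this section we identify a finitely supported function $f:\Z^d\to\C$ with the Laurent polynomial $\sum_xf(x)z^x$ in the ring $\mathcal R:=\C[z_1^{\pm1},\ldots,z_d^{\pm1}]$. Shifts become multiplications by monomials, multiplication by $x_j$ becomes $\theta_j:=z_j\partial_{z_j}$, and $L$ becomes multiplication by
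\[
\lambda(z):=\sum_{j=1}^d(2-z_j-z_j^{-1}).
\]
Put $\lambda_j:=\theta_j\lambda=z_j^{-1}-z_j$. The vector fields
\[
X_{ij}:=\lambda_i\theta_j-\lambda_j\theta_i
\]
satisfy $X_{ij}\lambda=0$. They are the lattice analogues of the infinitesimal rotations.

Let $\mathcal A$ be the complex algebra generated by the shifts and the $X_{ij}$. Every $D\in\mathcal A$ is a finite difference operator with polynomial coefficients. It acts on all functions on $\Z^d$, and has a finite \emph{width} $w$, meaning that $Du(x)$ depends only on the values of $u$ in $B(x,w)$. It commutes with $L$ and preserves exponential decay. If $f$ is finitely supported, then $DR(t)f$ is therefore a square summable solution of $(L+t)v=Df$, that is,
\begin{equation}\label{commutation}
DR(t)f=R(t)Df.
\end{equation}

The critical points of $\lambda$ in $(\C^*)^d$ are the points of $\{\pm1\}^d$. Its critical values are the roots of
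\[
\beta(\mu):=\prod_{k=0}^d(\mu-4k).
\]

\begin{lemma}[Separation]\label{Lemma: separation}
Let $y^1,\ldots,y^n\in\Sigma$ be distinct. There exist an integer $l\geq0$ and operators $D_1,\ldots,D_n\in\mathcal A$ with real coefficients such that
\[
D_i\delta_{y^i}=\beta(L)^{2l}\delta_0,\qquad D_i\delta_{y^k}=0\quad\text{for }k\neq i.
\]
\end{lemma}

\begin{proof}
The set
\[
\mathcal M:=\big\{(Dz^{y^1},\ldots,Dz^{y^n}):D\in\mathcal A\big\}
\]
is an $\mathcal R$-submodule of $\mathcal R^n$. We claim that if $\zeta\in(\C^*)^d$ and $\mu:=\lambda(\zeta)$ satisfies $\beta(\mu)\neq0$, then the values at $\zeta$ of the elements of $\mathcal M$ span $\C^n$. If they do not, there is a nonzero linear combination $P$ of the monomials $z^{y^k}$ such that
\begin{equation}\label{flat}
(DP)(\zeta)=0\quad\text{for all }D\in\mathcal A.
\end{equation}
The first two steps show that this is impossible.

\step{Step 1. Vanishing on the level set.}
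Since $\mu$ is a regular value, $Y:=\{z\in(\C^*)^d:\lambda(z)=\mu\}$ is a complex manifold of dimension $d-1$. Choose $i$ with $\lambda_i(\zeta)\neq0$. The fields $X_{ij}$, $j\neq i$, are tangent to $Y$ and form a frame near $\zeta$. Hence each derivative of $P|_Y$ in local coordinates is a combination, with holomorphic coefficients, of words in these fields applied to $P$. By \eqref{flat}, the Taylor series of $P|_Y$ at $\zeta$ is zero. Thus $P=0$ in a neighborhood of $\zeta$ in $Y$.

\step{Step 2. Irreducibility.}
Write $z=(z_1,z')$. Since $y^k\in\Sigma$, we have $P=P_0(z')+z_1P_1(z')$ with Laurent polynomials $P_0,P_1$. The equation of $Y$ is
\[
z_1+z_1^{-1}=b(z'),\qquad b(z'):=2d-\mu-\sum_{j=2}^d(z_j+z_j^{-1}).
\]
For every $z'$ near $\zeta'$ it has a root $z_1$ near $\zeta_1$. Multiplying $P=0$ by $P_0+z_1^{-1}P_1$, we get $P_0^2+bP_0P_1+P_1^2=0$ near $\zeta'$, and hence identically. Equivalently,
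\begin{equation}\label{square}
(2P_0+bP_1)^2=(b-2)(b+2)P_1^2.
\end{equation}

Suppose that $P_1\neq0$, and write $b-2=\kappa-z_2-z_2^{-1}$. If $d=2$, then $\kappa=2-\mu\neq\pm2$. If $d\geq3$, then $\kappa$ is a nonconstant function of $z_3,\ldots,z_d$. In that case we fix these variables so that $\kappa\neq\pm2$ and $P_1$ is not identically zero in $z_2$. In both cases $b-2$ has a simple zero $z_2\in\C^*$, at which $b+2=4$. The right-hand side of \eqref{square} then has a zero of odd order, which is impossible for a square. Therefore $P_1=0$, and \eqref{square} gives $P_0=0$. This contradicts $P\neq0$ and proves the claim.

\step{Step 3. Conclusion.}
Let $\mathcal I\subset\mathcal R$ be the ideal generated by the determinants of the $n\times n$ matrices with columns in $\mathcal M$. By the claim, $\beta(\lambda)$ vanishes at every common zero of $\mathcal I$ in $(\C^*)^d$. Hilbert's Nullstellensatz gives $\beta(\lambda)^{2l}\in\mathcal I$ for some $l$. By Cramer's rule, $\mathcal I\mathcal R^n\subset\mathcal M$. Hence $\mathcal M$ contains $\beta(\lambda)^{2l}$ times each standard basis vector, which gives the operators $D_i$. The generators of $\mathcal A$ have real coefficients, so we may replace each $D_i$ by its real part.
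\end{proof}

\section{Oscillation estimates for the resolvent}\label{sec: oscillation}

The following bound is the reason why no a priori information on the coefficients is needed.

\begin{proposition}\label{Prop: zeros}
There is an integer $\nu=\nu(d,N)$ such that, for all operators $H,H_1,H_2$ of the form \eqref{operator H}, all $y,y'\in\Sigma$ and all $f\in\ell^2(Q)$, each of the functions
\begin{equation}\label{two functions}
t\mapsto\ip{h_{y,t}}{S(t)f},\qquad t\mapsto\ip{h_{y,t}}{(T_1(t)-T_2(t))h_{y',t}}
\end{equation}
either vanishes identically or has at most $\nu$ zeros in $(0,\infty)$. Consequently, if $\tau\not\equiv0$ is one of these functions, there is $\omega\in\mathcal P_\nu$ such that $\omega\tau>0$ on $(0,\infty)$ outside a finite set.
\end{proposition}

We prepare the proof with two lemmas. Let $\mathcal H$ be the set of real analytic functions on $(0,\infty)$ which extend meromorphically to $t=\infty$, and which for small $t>0$ have the form
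\begin{equation}\label{log expansion}
\sum_{j=0}^Ja_j(\sqrt t)(\log t)^j,\quad a_j\text{ meromorphic at }0.
\end{equation}
This is an algebra, and it is closed under differentiation.

\begin{lemma}\label{Lemma: Green}
For every $x\in\Z^d$, the function $t\mapsto G_t(x)$ belongs to $\mathcal H$.
\end{lemma}

\begin{proof}
Put $\eta_j:=2\sin(\xi_j/2)$ and $\varrho^2:=\sum_j\eta_j^2$. Then
\[
G_t(x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\cos(x\cdot\xi)}{\varrho^2+t}\,d\xi.
\]
This is holomorphic in $t$ outside $[-4d,0]$, including at infinity. For small $\varepsilon>0$, the region $\varrho>\varepsilon$ contributes a function holomorphic near $t=0$. In the region $\varrho\leq\varepsilon$ we use $\eta$ as the variable of integration. The numerator, with the Jacobian, is real analytic in $\eta$, and its terms of odd degree have zero spherical mean. Hence this region contributes
\[
\int_0^\varepsilon\frac{\varrho^\iota a(\varrho^2)}{\varrho^2+t}\,d\varrho
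=\int_0^\varepsilon\varrho^\iota\,\frac{a(\varrho^2)-a(-t)}{\varrho^2+t}\,d\varrho+a(-t)\int_0^\varepsilon\frac{\varrho^\iota\,d\varrho}{\varrho^2+t}.
\]
Here $\iota\in\{0,1\}$ has the parity of $d-1$, and $a$ is holomorphic in the disc of radius $2\varepsilon^2$ if $\varepsilon$ is small. The first term on the right is holomorphic near $t=0$. The last integral equals
\[
\frac1{\sqrt t}\Big(\frac\pi2-\arctan\frac{\sqrt t}\varepsilon\Big)\quad\text{if }\iota=0,\qquad\frac12\log(\varepsilon^2+t)-\frac12\log t\quad\text{if }\iota=1.
\]
Both expressions have the form \eqref{log expansion}.
\end{proof}

\begin{lemma}\label{Lemma: Wronskian}
Let $\mathcal E$ be a finite-dimensional subspace of $\mathcal H$. The number of zeros in $(0,\infty)$ of a nonzero element of $\mathcal E$ is bounded by a constant depending only on $\mathcal E$.
\end{lemma}

\begin{proof}
We first check that a nonzero $\chi\in\mathcal H$ has finitely many zeros. They cannot accumulate in $(0,\infty]$. By analyticity, some $a_j$ in \eqref{log expansion} is nonzero. If $k$ is the least order at $0$ of the $a_j$, then $t^{-k/2}\chi(t)=P(\log t)+o(1)$ as $t\to0$, with a nonzero polynomial $P$. So the zeros do not accumulate at $0$ either.

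Let $\chi_1,\ldots,\chi_n$ be a basis of $\mathcal E$, and let $\mathcal W_j$ be the Wronskian of $\chi_1,\ldots,\chi_j$. Then $\mathcal W_j\in\mathcal H$. Moreover $\mathcal W_j\not\equiv0$, since the $\chi_i$ are analytic and linearly independent. Hence the set $Z$ of zeros of $\mathcal W_1\cdots\mathcal W_n$ is finite.

On an interval where none of these Wronskians vanishes, a nontrivial combination $\chi$ of $\chi_1,\ldots,\chi_n$ has at most $n-1$ zeros. This follows by induction on $n$. It is clear if $\chi$ is a multiple of $\chi_1$. Otherwise $(\chi/\chi_1)'$ is a nontrivial combination of the $n-1$ functions $(\chi_j/\chi_1)'$, $j\geq2$, whose successive Wronskians are $\mathcal W_j/\chi_1^j$, and Rolle's theorem applies. The total number of zeros is thus at most $\#Z+(n-1)(\#Z+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: zeros}]
Multiply the first function in \eqref{two functions} by $\det(I+V\mathbf G(t))$, and the second by $\det(I+V_1\mathbf G(t))\det(I+V_2\mathbf G(t))$. These factors have no zeros in $(0,\infty)$. By Cramer's rule and Lemma \ref{Lemma: division}(a), the products are real polynomials in $t$ and in the entries of $\mathbf G(t)$. Their degrees are bounded in terms of $d$ and $N$, and only their coefficients depend on $V,V_1,V_2,y,y'$ and $f$. By Lemma \ref{Lemma: Green}, they all lie in one finite-dimensional subspace of $\mathcal H$. Lemma \ref{Lemma: Wronskian} gives $\nu$. For the last assertion, take $\omega=\pm\prod_i(t-t_i)$, where the $t_i$ are the points at which $\tau$ changes sign.
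\end{proof}

\section{Density approach}\label{sec: density}

We now show that sources in a remote ball generate the solutions $h_{y,t}$ on a given finite set. The identity is exact, and the source does not depend on $t$.

\begin{proposition}\label{Prop: density}
For every finite nonempty set $A\subset\Z^d$ there is an integer $m=m(A)\geq0$ with the following property. Let $k\geq0$ and $|x|>k+m$. Then there exist a continuous function $\rho_x:(0,\infty)\to(0,\infty)$ and, for each $y\in\Sigma$, a linear map
\[
\mathcal P_k\to\ell^2(B(x,k+m)),\quad g\mapsto\phi^x_{y,g},
\]
such that
\begin{equation}\label{density identity}
R(t)\phi^x_{y,g}=g(t)\rho_x(t)h_{y,t}\quad\text{in }A,\quad\text{for all }t>0.
\end{equation}
\end{proposition}

\subsection{Idea of the density argument}

By the symmetry of $R(t)$, we may regard $\phi$ as a detector near $x$ for the field of a source $f$ in $A$. By Lemma \ref{Lemma: division}(a) and \eqref{polynomial rule}, this field far from $A$ is a combination of the translates $G_t(\cdot-y)$, $y\in\Sigma$, with amplitudes $\ip{h_{y,t}}f$. An operator from Lemma \ref{Lemma: separation} removes all translates but one, and turns the remaining one into a positive multiple of $G_t$. A further application of $g(-L)$ multiplies the result by $g(t)$. Both operations use only the values of the field near $x$.

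\subsection{Proof of the density result}

\begin{proof}[Proof of Proposition \ref{Prop: density}]
By Lemma \ref{Lemma: division}(a), there are distinct $y^1,\ldots,y^n\in\Sigma$ and real polynomials $P_{i,a}$ such that
\[
\delta_a=\sum_{i=1}^nP_{i,a}(L)\delta_{y^i},\qquad P_{i,a}(-t)=h_{y^i,t}(a),\qquad a\in A.
\]
For all other $y\in\Sigma$ we have $h_{y,t}=0$ in $A$, and we set $\phi^x_{y,g}:=0$. Let $l$ and $D_i$ be given by Lemma \ref{Lemma: separation}. Since $D_i$ commutes with $L$,
\[
D_i\delta_a=P_{i,a}(L)\beta(L)^{2l}\delta_0,\quad a\in A.
\]
Let $m$ be an upper bound for the widths of the $D_i$ and the degrees of the polynomials $P_{i,a}\beta^{2l}$. It depends only on $A$.

For $g\in\mathcal P_k$, the operator $g(-L)D_i$ has width at most $k+m$. Hence the relation
\[
\ip{\phi^x_{y^i,g}}u=\big(g(-L)D_iu\big)(x)\quad\text{for all }u
\]
defines $\phi^x_{y^i,g}\in\ell^2(B(x,k+m))$, linearly in $g$. Let $a\in A$, and put $F(\mu):=g(-\mu)P_{i,a}(\mu)\beta(\mu)^{2l}$, so that $F\in\mathcal P_{k+m}$. By \eqref{commutation} and \eqref{polynomial rule},
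\begin{align*}
\big(R(t)\phi^x_{y^i,g}\big)(a)&=\big(g(-L)D_iR(t)\delta_a\big)(x)=\big(R(t)F(L)\delta_0\big)(x)\\
&=g(t)\,h_{y^i,t}(a)\,\beta(-t)^{2l}G_t(x).
\end{align*}
This is \eqref{density identity} with $\rho_x(t):=\beta(-t)^{2l}G_t(x)$. The function $\rho_x$ is positive, because $\beta$ has no negative root.
\end{proof}

\section{The local inverse problem}\label{sec: local}

\begin{lemma}\label{Lemma: local}
If $H_1,H_2$ are of the form \eqref{operator H} and $\mathcal G_{H_1}=\mathcal G_{H_2}$, then $\gamma_1=\gamma_2$ and $p_1=p_2$.
\end{lemma}

\begin{proof}
Let $\Pi_i:=\{x\in\Z^d:x_1\leq i\}$. We prove by induction on $i\geq-N-1$ that
\begin{equation}\label{moments}
\ip{\delta_a}{H_1^k\delta_b}=\ip{\delta_a}{H_2^k\delta_b}\quad\text{for all }k\geq0\text{ and }a,b\in\Pi_i.
\end{equation}
For $i=-N-1$ this follows by expanding $\mathcal G_{H_j}$ in powers of $1/t$.

Assume \eqref{moments}, and let $a$ be a point with $a_1=i$. Then
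\[
H_j\delta_a=v_a-(\gamma_j)_{a,a+e_1}\delta_{a+e_1},\qquad v_a:=\one_{\Pi_i}H_j\delta_a.
\]
By the case $k=1$, the function $v_a$ does not depend on $j$. By the case $k=2$, neither does $\|H_j\delta_a\|^2=\|v_a\|^2+(\gamma_j)_{a,a+e_1}^2$. So the positive numbers $(\gamma_j)_{a,a+e_1}$ have a common value $c$, and
\[
\delta_{a+e_1}=c^{-1}(v_a-H_j\delta_a),\quad j=1,2.
\]
Thus every moment $\ip{\delta_{a'}}{H_j^k\delta_{b'}}$ with $a',b'\in\Pi_{i+1}$ is a finite combination of the moments in \eqref{moments}, with coefficients independent of $j$. This completes the induction. The case $k=1$ now gives $H_1=H_2$. The off-diagonal entries determine $\gamma$, and the diagonal entries then determine $p$.
\end{proof}

\section{Proofs of main results}\label{sec: proofs}

Since $0\in Q$, a ball $B(w,r)$ disjoint from $Q$ satisfies $|w|>r$. We use this whenever we apply Proposition \ref{Prop: density} at the center of a window.

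\begin{proof}[Proof of Proposition \ref{Prop: transfer}]
Set $r_1:=\nu+m(Q)$ and $n:=r-r_1$. We apply Proposition \ref{Prop: density} with $A=Q$ and $k=n+\nu$, so that $k+m(Q)=r$.

For (a), let $W=B(w,r)$, $y\in\Sigma$ and $g\in\mathcal P_k$. By \eqref{off diagonal}, \eqref{resolvent identities} and \eqref{density identity},
\[
0=\ip{\phi^w_{y,g}}{H^sf}=-c_s\int_0^\infty t^sg(t)\rho_w(t)\ip{h_{y,t}}{S(t)f}\,dt.
\]
If the last factor were not identically zero, the choice $g=\omega$ from Proposition \ref{Prop: zeros} would make the integral positive. Hence it vanishes for all $y$ and $t$. By Lemma \ref{Lemma: division}(b),
\[
R_H(t)f=R(t)S(t)f\in\ell^2(Q)\quad\text{for all }t>0.
\]
Expanding in powers of $1/t$, we get $H^jf\in\ell^2(Q)$ for all $j\geq0$. Now let $v\neq0$ be finitely supported, and let $x$ maximize $x_1$ on $\supp v$. Then $Hv(x+e_1)=-\gamma_{x,x+e_1}v(x)\neq0$. If $f\neq0$, the support of $H^jf$ therefore leaves $Q$ for large $j$. Hence $f=0$.

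For (b), let $W_j=B(w_j,r)$. By \eqref{Balakrishnan} and \eqref{resolvent identities},
\[
H_1^s-H_2^s=c_s\int_0^\infty t^sR(t)\big(T_1(t)-T_2(t)\big)R(t)\,dt.
\]
Fix $y,y'\in\Sigma$ and put $\tau(t):=\ip{h_{y,t}}{(T_1(t)-T_2(t))h_{y',t}}$. Suppose that $\tau\not\equiv0$, and take $\omega\in\mathcal P_\nu$ from Proposition \ref{Prop: zeros}. On $\mathcal P_n\times\mathcal P_n$ consider the bilinear form
\[
\mathcal B(g,\tilde g):=\big\langle\phi^{w_2}_{y,g},(H_1^s-H_2^s)\phi^{w_1}_{y',\omega\tilde g}\big\rangle.
\]
By hypothesis, its rank is at most $n$. On the other hand, \eqref{density identity} gives
\[
\mathcal B(g,g)=c_s\int_0^\infty g(t)^2\,\omega(t)\tau(t)\,t^s\rho_{w_1}(t)\rho_{w_2}(t)\,dt>0\quad\text{for }g\neq0.
\]
So its rank is $\dim\mathcal P_n=n+1$, a contradiction. Thus $\tau\equiv0$ for all $y,y'$. By Lemma \ref{Lemma: division}(c),
\[
\big\langle R(t)\delta_a,(T_1(t)-T_2(t))R(t)\delta_b\big\rangle=0\quad\text{for }a,b\notin Q,\ t>0.
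\]
In view of \eqref{resolvent identities}, this is the equality $\mathcal G_{H_1}=\mathcal G_{H_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
We first fix the radius. By Lemma \ref{Lemma: division}(a), there is $y_*\in\Sigma$ such that $h_{y_*,t}=0$ in $Q$ for all $t$. Put
\[
m_*:=m(Q\cup\{y_*\}),\qquad A':=B(0,m_*).
\]
Choose $k'\geq1$ such that the polynomials $t\mapsto h_{y,t}(a)$, for $y\in\Sigma$ and $a\in A'$, all belong to $\mathcal P_{k'-1}$. Set
\[
r':=k'+m(A'),\qquad r_0:=\max\big\{2r'+m_*+1,\ r_1+2\,\#Q\big\}.
\]
These numbers depend only on $d$ and $N$. Let $W_j=B(w_j,r)$ with $r\geq r_0$, and let $H_j$ and $M_j$ be the operators associated with $\md_j$.

\step{Step 1. A source which does not reach the medium.}
Apply Proposition \ref{Prop: density} with $A=Q\cup\{y_*\}$, $k=0$, $x=w_2$, $y=y_*$ and $g=1$. We obtain $\phi\in\ell^2(B(w_2,m_*))\subset\ell^2(W_2)$ such that
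\[
R(t)\phi=0\ \text{ in }Q,\qquad\big(R(t)\phi\big)(y_*)>0,\qquad t>0.
\]
In particular $\phi\neq0$. By \eqref{resolvent identities}, $R_{H_j}(t)\phi=R(t)\phi$. Hence $H_j^{s_j}\phi=L^{s_j}\phi$ by \eqref{Balakrishnan}, and this function vanishes in $Q$ by \eqref{off diagonal}. Since $M_j$ takes values in $\ell^2(Q)$, formula \eqref{Schur} gives
\[
\ip\phi{\Lambda_{\md_j}f}=\ip{L^{s_j}\phi}f,\quad f\in\ell^2(W_1).
\]
Therefore $(L^{s_1}-L^{s_2})\phi=0$ in $W_1$.

\step{Step 2. The order.}
One of the two points $w':=w_1\pm(r-r')e_1$ satisfies $|w'-w_2|\geq r-r'>r'+m_*$, and $B(w',r')\subset W_1$. Put $x:=w'-w_2$ and $\psi:=\phi(\cdot+w_2)\in\ell^2(A')$. Then $B(x,r')$ is disjoint from $A'$, and $(L^{s_1}-L^{s_2})\psi=0$ in $B(x,r')$ by translation invariance. We test this equation with the sources of Proposition \ref{Prop: density} for $A=A'$ and $k=k'$. By \eqref{off diagonal},
\[
\int_0^\infty\big(c_{s_1}t^{s_1}-c_{s_2}t^{s_2}\big)g(t)\rho_x(t)\ip{h_{y,t}}\psi\,dt=0,\quad y\in\Sigma,\quad g\in\mathcal P_{k'}.
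\]

Suppose that $s_1\neq s_2$. Then the first factor has exactly one zero $t_0>0$, and it changes sign there. With $g(t):=(t-t_0)\ip{h_{y,t}}\psi\in\mathcal P_{k'}$, the integrand does not change sign. It follows that $\ip{h_{y,t}}\psi=0$ for all $y$ and $t$. Lemma \ref{Lemma: division}(a) gives $\psi=0$, contradicting $\phi\neq0$. Hence $s_1=s_2=:s$.

\step{Step 3. The local operator.}
By \eqref{Schur},
\[
\one_{W_2}(H_1^s-H_2^s)\one_{W_1}=\one_{W_2}\big(H_1^sM_1H_1^s-H_2^sM_2H_2^s\big)\one_{W_1}.
\]
The right-hand side has rank at most $2\,\#Q\leq r-r_1$. Proposition \ref{Prop: transfer}(b) and Lemma \ref{Lemma: local} give $\gamma_1=\gamma_2$ and $p_1=p_2$. Write $H:=H_1=H_2$.

\step{Step 4. The domain and the potential.}
We now have
\[
\big(\one_{W_2}H^s\one_Q\big)(M_1-M_2)\big(\one_QH^s\one_{W_1}\big)=0.
\]
By Proposition \ref{Prop: transfer}(a), the left factor is injective on $\ell^2(Q)$. The right factor maps onto $\ell^2(Q)$, since its adjoint is injective there for the same reason. Hence $M_1=M_2$. The range of $M_j$ is $\ell^2(\Omega_j)$, so $\Omega_1=\Omega_2=:\Omega$. Inverting $M_j$ on $\ell^2(\Omega)$ and subtracting $\one_\Omega H^s\one_\Omega$ gives $q_1=q_2$.
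\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: explicit}]
For (a) we use a commutator identity which lets us remove points from the support of $u$, at the cost of raising the order and shrinking the window.

\step{Step 1. Raising the order.}
Let $\sigma>0$, let $v$ be finitely supported, and let $\alpha(x)=\alpha_0+\sum_j\alpha_jx_j$ be a real affine function. Put $\nabla_jv:=v(\cdot+e_j)-v(\cdot-e_j)$. Then, pointwise on $\Z^d$,
\begin{equation}\label{raising}
L^{\sigma+1}(\alpha v)=L(\alpha L^\sigma v)-\sigma\sum_{j=1}^d\alpha_j\nabla_jL^\sigma v.
\end{equation}
To see this, use the notation of Section \ref{sec: rotations} on the torus $z_j=e^{i\xi_j}$. There $\lambda\geq0$ and $\theta_j=-i\partial_{\xi_j}$, and $\nabla_j$ is multiplication by $\lambda_j$. The function $\lambda^\sigma$ is continuous, and its gradient is $O(|\xi|^{2\sigma-1})$ near $\xi=0$, so it lies in $W^{1,1}$ of the torus. With $\hat v(z):=\sum_xv(x)z^x$, we have
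\[
\lambda\,\theta_j(\lambda^\sigma\hat v)=\lambda^{\sigma+1}\theta_j\hat v+\sigma\lambda_j\lambda^\sigma\hat v.
\]
Taking Fourier coefficients gives \eqref{raising}. Consequently, if $k\geq1$ and $L^\sigma v=0$ in $B(w,k)$, then $L^{\sigma+1}(\alpha v)=0$ in $B(w,k-1)$.

\step{Step 2. Proof of (a).}
Let $W_2=B(w,r)$, and suppose that $u(a)\neq0$ for some $a\in U$. There is a product $P$ of $r$ affine functions such that $P(a)\neq0$ and $P=0$ on $U\setminus\{a\}$. Indeed, if $r\geq\#U-1$, take one factor for each point of $U\setminus\{a\}$. If $U\subset Q$ and $r\geq2dN$, take the factors $x_j-k$ with $1\leq j\leq d$, $|k|\leq N$ and $k\neq a_j$. Any remaining factors are equal to $1$.

Then $Pu$ is a nonzero multiple of $\delta_a$. Applying Step 1 exactly $r$ times gives $(L^{s+r}\delta_a)(w)=0$. However, $|w-a|>r$, so \eqref{off diagonal} and \eqref{polynomial rule} give
\[
(L^{s+r}\delta_a)(w)=\ip{\delta_w}{L^sL^r\delta_a}=(-1)^{r+1}c_s\int_0^\infty t^{s+r}G_t(w-a)\,dt\neq0.
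\]
This contradiction proves (a).

\step{Step 3. Proof of (b) and (c).}
Part (a) applies to both windows. So (b) follows as in Step 4 of the preceding proof, with $U$ in place of $Q$.

For (c), let $u_j$ be the solution for $\md_j$ with exterior value $f$. Then $u_1-u_2\in\ell^2(U)$ and $L^s(u_1-u_2)=0$ in $W_2$. Hence $u_1=u_2=:u$ by (a).

By \eqref{off diagonal}, the off-diagonal entries of $L^s$ are strictly negative, so $-L^sf>0$ in $U$. The matrix $K_j:=\one_{\Omega_j}L^s\one_{\Omega_j}+q_j$ is positive definite. For large $c$, the matrix $c-K_j$ has nonnegative entries and norm less than $c$. Therefore
\[
K_j^{-1}=\sum_{k\geq0}c^{-k-1}(c-K_j)^k
\]
has nonnegative entries and a positive diagonal. By \eqref{Schur}, the function $u-f=K_j^{-1}\one_{\Omega_j}(-L^sf)$ is positive in $\Omega_j$ and zero elsewhere. Thus $\Omega_1=\Omega_2$, and on this set $q_1=-L^su/u=q_2$.
\end{proof}

\end{document}
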